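\documentclass[runningheads,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\def\PER{{\rm PER}}
\def\NP{{\rm NP}}
\def\OR{{\rm OR}}
\def\VP{{\rm VP}}
\def\VNP{{\rm VNP}}
\def\sharpP{{\rm \# P}}
\def\Ppoly{{\rm P/poly}}
\newcommand\zz{\mathbb{Z}}
\newcommand\ff{\mathbb{F}}
\newcommand\ov[1]{\overline{#1}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\mainmatter

\title{A Short Proof of the Dichotomy Theorem for Polynomial Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dichotomy for Polynomial Evaluation}
\institute{}
\maketitle

\begin{abstract}
Briquel and Koiran showed that the polynomials associated to a finite set $S$ of logical relations either all lie in $\VP$ or include a $\VNP$-complete family. We give a short proof of this dichotomy by factoring the polynomial of a single relation. If every irreducible factor has at most two monomials, the relation is easy. Any other factor yields an invertible $2\times2$ matrix with at most one zero, and such a matrix expresses the permanent. Affine and non affine relations are treated together, and completeness is obtained under $p$-projections rather than oracle reductions. We also settle the fields $\ff_3$ and $\ff_5$, where the original statement needs a correction.
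\end{abstract}

\section{Introduction}

Dichotomy theorems for boolean constraints go back to Schaefer~\cite{Sch78}, who determined the finite sets $S$ of logical relations for which the satisfiability of $S$-formulas is $\NP$-complete. Creignou and Hermann~\cite{CH96,CKS01} then classified the counting problems. These are solvable in polynomial time if every relation of $S$ is \emph{affine}, that is, defined by linear equations over $\zz/2\zz$, and they are $\sharpP$-complete otherwise.

Briquel and Koiran~\cite{BK09} carried this line of work over to Valiant's algebraic model~\cite{Val79,Bur00}. Over a field $K$ of characteristic $\neq2$, they attach to a formula $\phi$ in $k$ variables the polynomial
\begin{equation}\label{Pphi}
P(\phi)(\ov X)=\sum_{\ov\varepsilon\in\{0,1\}^k}\phi(\ov\varepsilon)\,\ov X^{\ov\varepsilon},
\qquad \ov X^{\ov\varepsilon}=X_1^{\varepsilon_1}\cdots X_k^{\varepsilon_k}.
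\end{equation}
The easy relations are now the conjunctions of constraints $x=0$, $x=1$, $x=y$ and $x\neq y$. We call them \emph{affine of width two}.\footnote{This is how the phrase ``affine relations of at most two variables'' in~\cite{BK09} has to be read: the ternary relation $x=y=z$ is just as easy as $x=y$.}

\subsection*{Main Contributions}

We prove their dichotomy in the following form.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be a field of characteristic $\neq2$ and $S$ a finite set of logical relations.
\begin{enumerate}
\item If all relations of $S$ are affine of width two, then $(P(\phi_n))\in\VP$ for every $p$-family $(\phi_n)$ of $S$-formulas.
\item Otherwise, $(P(\phi_n))$ is $\VNP$-complete under $p$-projections for some $p$-family $(\phi_n)$ of $S$-formulas. If $K$ is $\ff_3$ or $\ff_5$, we assume here that $S$ contains a non affine relation.
\end{enumerate}
\end{theorem}

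This differs from the statement in~\cite{BK09} in two ways. First, completeness always holds under $p$-projections, whereas~\cite{BK09} uses oracle reductions ($c$-reductions) for affine sets. Second, affine sets over $\ff_3$ and $\ff_5$ are set aside. This is necessary: we show that completeness in that case, even under $c$-reductions, would imply $\NP\subseteq\Ppoly$. The treatment of affine sets in~\cite{BK09} rests on interpolation, which needs a field with enough elements. If constants from an extension field are allowed, the exception disappears, since Theorem~\ref{main} applies to $\ff_9$ and $\ff_{25}$.

The original proof starts from the completeness of the partial permanent. It reaches the three kinds of 2-clauses through the independent set, vertex cover, antichain and ideal polynomials. It then imports the implementation lemma of Creignou and Hermann~\cite[Lemma~5.30]{CKS01} for non affine relations, and builds a second chain of reductions for affine ones.

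We start instead from the observation that \emph{if a relation $R$ is not affine of width two, then $P(R)$ has an irreducible factor with at least three monomials}. Give generic values to all variables of $P(R)$ except two suitable variables of that factor. The four remaining coefficients form a $2\times2$ matrix. It has at most one zero because there are three monomials, and it is invertible because the factor is irreducible. At most two matrix products turn it into the clause $\ov x\vee\ov y$, and one identity then gives the permanent. The only theorem of complexity theory that this proof uses is the completeness of the permanent.

Several ingredients have earlier sources.
\begin{itemize}
\item[(i)] Reducing to binary functions by means of unary weights is standard for weighted counting problems~\cite{DGJ09,CLX14,Yam12,BDGJM13,BBGMZ20}, and so are the matrix products of Section~\ref{binary}. These papers are the closest to ours in method. They proceed by reduction of the arity and by case distinctions on the support of a constraint. It is this step that the factorization replaces.
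\item[(ii)] The determinant $AD-BC$ of Section~\ref{general} is the commutator used by Shpilka and Volkovich~\cite{SV10} to factor multilinear polynomials, and its link with irreducibility is known. Unique factorization of constraint functions is also a tool for Holant problems~\cite{CFS20}. The extraction of an invertible matrix, without control of its zeros, has a counterpart for entangled states~\cite{PR92}.
\item[(iii)] The encoding of partial matchings by negative 2-clauses is taken from~\cite{BK09}. Cancellation by weights $-1$ is used there too, and in Jerrum's reduction of the permanent to the partial permanent (see~\cite{Bur00}).
\end{itemize}

\subsection*{Organization of the Paper and Additional Results}

Section~\ref{prelim} gives the definitions and disposes of the easy case. The hardness proof goes from special to general constraints: the negative 2-clause in Section~\ref{clauses}, binary functions in Section~\ref{binary}, and arbitrary relations in Section~\ref{general}. At that point Theorem~\ref{main} is proved for every $K$ other than $\ff_3$ and $\ff_5$. Section~\ref{small} is needed only for these two fields. It proves the theorem for them and justifies the exception.

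\section{Preliminaries}\label{prelim}

\subsection{Constraint satisfaction problems}

A logical relation of rank $k\geq1$ is a subset of $\{0,1\}^k$, which we identify with its indicator function. An $S$-formula over a set of variables is a conjunction of relations of $S$, each applied to variables from that set, with repetitions allowed. A sequence $(\phi_n)$ of $S$-formulas is a $p$-family if its numbers of variables and constraints are polynomially bounded in $n$. Throughout, $K$ has characteristic $\neq2$, and $0^0=1$.

We use a weighted form of the implementations of~\cite{CKS01}, in the manner of~\cite{Yam12,BDGJM13}.

\begin{definition}
The set $S$ \emph{implements} a function $f:\{0,1\}^k\to K$ if
\begin{equation}\label{impl}
f(\ov x)=\gamma\,\ov u^{\ov x}\sum_{\ov y\in\{0,1\}^l}\phi(\ov x,\ov y)\,\ov w^{\ov y}
\end{equation}
for some $S$-formula $\phi$ and some $\gamma\in K$, $\ov u\in K^k$, $\ov w\in K^l$.
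\end{definition}

The form~(\ref{impl}) is preserved when we rename or identify variables, add a dummy variable, or sum over a variable. It is preserved by products, if the auxiliary variables $\ov y$ of the factors are kept disjoint. It is also preserved by \emph{rescaling}, that is, by multiplication by a function $\gamma\,\ov u^{\ov x}$. In particular we can set a variable $x$ to $0$, by multiplying by $0^x$ and summing over $x$.

\subsection{$\VNP$-completeness}

We consider families of polynomials over $K$ whose degrees and numbers of variables are polynomially bounded. Such a family $(f_n)$ is in $\VP$ if it has arithmetic circuits of polynomial size. It is in $\VNP$ if $f_n(\ov X)=\sum_{\ov\varepsilon}g_n(\ov X,\ov\varepsilon)$ for some $(g_n)\in\VP$, where $\ov\varepsilon$ ranges over boolean vectors. It is a $p$-projection of $(g_n)$ if, for a polynomially bounded $t$, each $f_n$ arises from $g_{t(n)}$ by substituting variables and constants for variables. A family of $\VNP$ is complete if all families of $\VNP$ are $p$-projections of it.

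\begin{theorem}[Valiant~\cite{Val79}]\label{valiant}
In characteristic $\neq2$, the family of permanents $\PER_n=\sum_{\sigma\in\mathfrak S_n}\prod_{i=1}^nX_{i\sigma(i)}$ is $\VNP$-complete under $p$-projections.
\end{theorem}

For a $p$-family of $S$-formulas, $(P(\phi_n))$ is always in $\VNP$. To see this, replace in~(\ref{Pphi}) each relation of $S$ by a fixed polynomial that agrees with it on boolean inputs, and $X_i^{\varepsilon_i}$ by $1-\varepsilon_i+\varepsilon_iX_i$.

\begin{remark}\label{easy}
Let $\phi$ be a conjunction of constraints $x=0$, $x=1$, $x=y$ and $x\neq y$, and join two variables when they share a constraint. In each connected component, the value of one variable determines all the others. Hence $P(\phi)$ is a product, over the components, of polynomials with at most two monomials. This proves part~1 of Theorem~\ref{main}.
\end{remark}

\section{Negative 2-clauses}\label{clauses}

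We begin with the relation $\OR_2(x,y)=\ov x\vee\ov y=1-xy$.

\begin{lemma}\label{permanent}
If $S$ implements $\OR_2$, then $(P(\phi_n))$ is $\VNP$-complete under $p$-projections for some $p$-family $(\phi_n)$ of $S$-formulas.
\end{lemma}

\begin{proof}
For a boolean $n\times n$ matrix $\varepsilon$, let
\begin{equation}\label{perm}
\pi(\varepsilon)=\prod_{(p,q)}\OR_2(\varepsilon_p,\varepsilon_q)\cdot
\prod_{i=1}^n\Big(\sum_{z_i\in\{0,1\}}(-1)^{z_i}\prod_{j=1}^n\OR_2(z_i,\varepsilon_{ij})\Big),
\end{equation}
where $(p,q)$ ranges over the ordered pairs of distinct positions in a common row or column. The first product allows at most one $1$ in each row and column. The $i$th bracket equals $1-\prod_j(1-\varepsilon_{ij})$, so it requires a $1$ in row $i$. Thus $\pi$ is the indicator function of the permutation matrices.

Substitute for each $\OR_2$ in~(\ref{perm}) a fixed implementation~(\ref{impl}), with new auxiliary variables each time. If $u_1,u_2$ are the weights of its two arguments, every $\varepsilon_{ij}$ receives the same weight $\mu=u_1^{2n-2}u_2^{2n-1}$. We obtain an $S$-formula $\psi_n$ of size $O(n^3)$ and constants $\gamma,\ov w$ such that
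$$
\pi(\varepsilon)=\gamma\,\mu^{|\varepsilon|}\sum_{\ov y}\psi_n(\varepsilon,\ov y)\,\ov w^{\ov y},
$$
where $|\varepsilon|$ is the number of ones in $\varepsilon$. Permutation matrices have $|\varepsilon|=n$. Hence $\gamma\mu^n\neq0$ and
$$
\PER_n(\ov X)=\gamma\mu^n\,P(\psi_n)(\ov X,\ov w).
$$
Let $\phi_n$ be $\psi_n$ with one more, unconstrained, variable. Giving it the weight $\gamma\mu^n-1$ supplies the factor $\gamma\mu^n$.\footnote{If every variable is required to occur in a constraint, discard the unconstrained auxiliary variables, which only contribute a constant factor. Then add one constraint $R\in S$ on new variables, with $P(R)$ nonconstant. A nonconstant multilinear polynomial takes every value in $K$, so this supplies any desired factor.} So $\PER_n$ is a projection of $P(\phi_n)$, and Theorem~\ref{valiant} applies. \qed
\end{proof}

\section{Binary constraints}\label{binary}

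We view a function $M:\{0,1\}^2\to K$ as the matrix $\smat{M(0,0)}{M(0,1)}{M(1,0)}{M(1,1)}$. Call it \emph{good} if it is invertible and has at most one zero entry. Note that a matrix with exactly one zero is always good.

\begin{lemma}\label{matrix}
Suppose that $S$ implements a good matrix $M$. If $|K|>5$, or if $M$ has a zero entry, then $S$ implements $\OR_2$.
\end{lemma}

\begin{proof}
Write $M=\smat abcd$.
\begin{enumerate}
\item If $d=0$, then $\OR_2(x,y)=a^{-1}(a/c)^x(a/b)^yM(x,y)$ is a rescaling of $M$.

\item Suppose that $d\neq0$ and $ad+bc\neq0$. After transposing $M$ if necessary, we have $c\neq0$. Then $S$ implements
$$
\sum_{z}\Big(\!-\frac{c^2}{d^2}\Big)^{z}M(x,z)M(y,z)
=\frac{ad-bc}{d^2}\begin{pmatrix}ad+bc\ &\ cd\\ cd\ &\ 0\end{pmatrix},
$$
and this good matrix falls under case~1.

\item Suppose that $ad+bc=0$. Since $ad\neq bc$, no entry is zero. So $|K|>5$, and there is $t\in K$ with $t^5\neq t$. The rescaling of case~1 turns $M$ into $H=\smat111{-1}$, and $S$ implements
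$$
\frac{1+t}{2}\sum_z\Big(\frac{1-t}{1+t}\Big)^{z}H(x,z)H(y,z)
=\begin{pmatrix}1\ &\ t\\ t\ &\ 1\end{pmatrix}.
$$
As $t(1-t^2)(1+t^2)\neq0$, this matrix is good and falls under case~2. \qed
\end{enumerate}
\end{proof}

\section{General constraints}\label{general}

It remains to find a good matrix. A single occurrence of a single relation is enough.

\begin{lemma}\label{factor}
If $|K|>5$ and $R\in S$ is not affine of width two, then $S$ implements a good matrix.
\end{lemma}

\begin{proof}
A relation with at most two tuples is affine of width two. Indeed, the coordinates on which the tuples agree are constant, and any two of the other coordinates are always equal or always different. (The empty relation is $x=0\wedge x=1$.)

Factor $P=P(R)$ into irreducible polynomials over $K$. As $P$ is multilinear, the factors have disjoint sets of variables, so no cancellation occurs in their product. Thus $R$ is the cartesian product of the sets of exponent vectors of the factors, apart from coordinates that are constantly $0$. By the previous paragraph, some irreducible factor $Q$ has at least three monomials.

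Take three of them. Some variable $X$ distinguishes one from the other two, and some variable $Y$ distinguishes those two. So $X$ and $Y$ both occur in $Q$, and the pair of their exponents takes at least three values in $Q$, hence also in $P$. In other words,
$$
P=A+BY+CX+DXY,
$$
where $A,B,C,D$ are multilinear polynomials in the remaining variables, and at least three of them are nonzero.

We claim that $AD\neq BC$. Otherwise all four are nonzero, and
$$
DP=(B+DX)(C+DY).
$$
By unique factorization, $Q$ divides one of the two nonzero factors on the right. This is impossible, since $Q$ involves both $X$ and $Y$ and neither factor does.

The product of $AD-BC$ and three nonzero polynomials among $A,B,C,D$ is therefore nonzero. It has degree at most $5<|K|$ in each variable, so it does not vanish at some point $\ov w$ with coordinates in $K$. Listing first the arguments of $R$ that correspond to $X$ and $Y$, we get the good matrix
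$$
\sum_{\ov z}R(x,y,\ov z)\,\ov w^{\ov z}
=\begin{pmatrix}A(\ov w)\ &\ B(\ov w)\\ C(\ov w)\ &\ D(\ov w)\end{pmatrix},
$$
which $S$ implements. \qed
\end{proof}

For example, the relation $x\oplus y\oplus z=0$ has $P=1+ZY+ZX+XY$, and the matrix is $\smat1ww1$.

Lemmas~\ref{factor}, \ref{matrix} and~\ref{permanent}, applied in this order, prove part~2 of Theorem~\ref{main} whenever $|K|>5$.

\section{Fields with three or five elements}\label{small}

The only remaining fields of characteristic $\neq2$ are $\ff_3$ and $\ff_5$. Over them, the next lemma takes the place of Lemma~\ref{factor}. It is a weighted variant of the lemma of Creignou and Hermann~\cite{CH96,CKS01}, and we borrow their device of grouping the coordinates according to a few tuples.

\begin{lemma}\label{nonaffine}
If $R\in S$ is not affine, then $S$ implements a matrix with exactly one zero entry.
\end{lemma}

\begin{proof}
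We identify a tuple with the set of its ones. For $\alpha,\beta\in R$, let $R_{\alpha\beta}(x,y,z)$ be obtained from $R$ by placing $x$ on $\alpha\setminus\beta$, $y$ on $\alpha\cap\beta$, $z$ on $\beta\setminus\alpha$, and $0$ elsewhere. If $S$ implements $R$, it implements $R_{\alpha\beta}$.

We first pass to an implemented non affine relation that contains $\emptyset$. Let $\alpha\in R$ be minimal for inclusion. If all tuples of $R$ contain $\alpha$, it suffices to sum over the coordinates in $\alpha$. Otherwise take $\beta\in R$ not containing $\alpha$. By minimality, neither $\emptyset$ nor $\alpha\cap\beta$ is in $R$. Hence $R_{\alpha\beta}(x,x,0)=x$, which allows us to set variables to $1$, and $R_{\alpha\beta}(x,1,z)$ is either $x\vee z$ or $x\neq z$. In the first case the lemma is proved. In the second we can negate arguments, since $f(1-x)=\sum_z[x\neq z]f(z)$, and we negate the arguments of $R$ that lie in $\alpha$.

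Now assume that $\emptyset\in R$. As $R$ is not affine, there are $\alpha,\beta\in R$ with $\alpha\oplus\beta\notin R$. The function $g=R_{\alpha\beta}$ satisfies $g(000)=g(110)=g(011)=1$ and $g(101)=0$.
\begin{itemize}
\item If $g(111)=0$, take $\sum_yg(x,y,z)$. It vanishes at $x=z=1$, and its other values are $1$ or $2$.
\item If $g(100)=g(001)=1$, take $g(x,0,z)=\OR_2(x,z)$.
\item Otherwise $g(111)=1$ and, up to exchanging $x$ and $z$, $g(100)=0$. Take $g(x,y,y)$, which vanishes only at $(x,y)=(1,0)$. \qed
\end{itemize}
\end{proof}

Together with Lemmas~\ref{matrix} and~\ref{permanent}, this finishes the proof of Theorem~\ref{main}.

Finally, we explain why affine sets must be excluded over these two fields. Recall that $(f_n)$ $c$-reduces to $(g_n)$ if $f_n$ is computed by an arithmetic circuit over $K$ of polynomial size with additional gates for $g_{t(n)}$, where $t$ is polynomially bounded. The argument follows B\"urgisser's treatment of cut enumerators~\cite{Bur00}; see~\cite{GHLX11} for the related modular counting problems.

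\begin{proposition}\label{exception}
Let $K=\ff_p$ with $p\in\{3,5\}$, let $S$ be a finite set of affine relations, and let $(\phi_n)$ be a $p$-family of $S$-formulas. If $(P(\phi_n))$ is $\VNP$-complete under $c$-reductions, then $\NP\subseteq\Ppoly$.
\end{proposition}

\begin{proof}
We use a special case of the algorithm of Cai, Lu and Xia for their affine class of functions~\cite{CLX14}. Given a formula $\phi$ over a fixed finite set of affine relations, and integers $e_j\in\{0,1,2,3\}$, it computes in polynomial time the Gaussian integer
$$
\sum_{\ov\varepsilon}\phi(\ov\varepsilon)\,{\rm i}^{\,e_1\varepsilon_1+\cdots+e_k\varepsilon_k},
\qquad {\rm i}^2=-1.
$$
Consider the value of $P(\phi_n)$ at a point of $K^k$. A zero coordinate amounts to an affine constraint $\varepsilon_j=0$. Over $\ff_3$ the other coordinates are $\pm1$, so the value is such a sum, with all $e_j$ even, reduced modulo $3$. Over $\ff_5$ they are powers of $2$, so the value is the image of such a sum under the ring homomorphism $\zz[{\rm i}]\to\ff_5$ that sends ${\rm i}$ to $2$.

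Thus $(P(\phi_n))$ can be evaluated at points over $K$ by boolean circuits of polynomial size. The same then holds for every family that $c$-reduces to it. Apply this to the $\VNP$ family
$$
\sum_{\ov\varepsilon\in\{0,1\}^n}\ \prod_C\big(1-Y_C+Y_C\,C(\ov\varepsilon)\big),
$$
where $C$ ranges over the 3-clauses in $n$ variables. At the indicator vector of a set of clauses, its value is the number of satisfying assignments modulo $p$. So circuits of polynomial size distinguish the 3-CNF formulas with exactly one solution from those with none. By the theorem of Valiant and Vazirani~\cite{VV86}, this implies $\NP\subseteq\Ppoly$. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGMZ20}
Backens, M., Bulatov, A., Goldberg, L.A., McQuillan, C., \v{Z}ivn\'y, S.: Boolean approximate counting CSPs with weak conservativity, and implications for ferromagnetic two-spin. J. Comput. Syst. Sci. 109 (2020). arXiv:1804.04993

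\bibitem{BK09}
Briquel, I., Koiran, P.: A dichotomy theorem for polynomial evaluation. In: MFCS 2009. arXiv:0902.2300

\bibitem{BDGJM13}
Bulatov, A., Dyer, M., Goldberg, L.A., Jerrum, M., McQuillan, C.: The expressibility of functions on the Boolean domain, with applications to counting CSPs. J. ACM 60(5) (2013). arXiv:1108.5288

\bibitem{Bur00}
B\"urgisser, P.: Completeness and Reduction in Algebraic Complexity Theory. Springer (2000)

\bibitem{CFS20}
Cai, J.-Y., Fu, Z., Shao, S.: Beyond \#CSP: a dichotomy for counting weighted Eulerian orientations with ARS. arXiv:1904.02362

\bibitem{CLX14}
Cai, J.-Y., Lu, P., Xia, M.: The complexity of complex weighted Boolean \#CSP. J. Comput. Syst. Sci. 80(1), 217--236 (2014)

\bibitem{CH96}
Creignou, N., Hermann, M.: Complexity of generalized satisfiability counting problems. Inf. Comput. 125(1), 1--12 (1996)

\bibitem{CKS01}
Creignou, N., Khanna, S., Sudan, M.: Complexity Classifications of Boolean Constraint Satisfaction Problems. SIAM (2001)

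\bibitem{DGJ09}
Dyer, M., Goldberg, L.A., Jerrum, M.: The complexity of weighted Boolean \#CSP. SIAM J. Comput. 38(5) (2009). arXiv:0704.3683

\bibitem{GHLX11}
Guo, H., Huang, S., Lu, P., Xia, M.: The complexity of weighted Boolean \#CSP modulo $k$. In: STACS 2011, LIPIcs 9, pp. 249--260

\bibitem{PR92}
Popescu, S., Rohrlich, D.: Generic quantum nonlocality. Phys. Lett. A 166, 293--297 (1992)

\bibitem{Sch78}
Schaefer, T.J.: The complexity of satisfiability problems. In: STOC 1978, pp. 216--226

\bibitem{SV10}
Shpilka, A., Volkovich, I.: On the relation between polynomial identity testing and finding variable disjoint factors. In: ICALP 2010. ECCC TR10-036

\bibitem{Val79}
Valiant, L.G.: Completeness classes in algebra. In: STOC 1979, pp. 249--261

\bibitem{VV86}
Valiant, L.G., Vazirani, V.V.: NP is as easy as detecting unique solutions. Theor. Comput. Sci. 47, 85--93 (1986)

\bibitem{Yam12}
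Yamakami, T.: Approximate counting for complex-weighted Boolean constraint satisfaction problems. Inf. Comput. 219 (2012). arXiv:1007.0391

\end{thebibliography}

\end{document}
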